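\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\mathsf T}

\title{Undecidability and abundance of weak tilings\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a finite subset of $\Z^3$
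weakly tiles its complement. The same holds for finite unions of unit
cubes in $\R^3$. The proof turns a counter machine into linear relations
along lines through the origin and realizes these relations by one tile.
It also produces a weak tile with no almost periodic normalized weak
tiling. We then show that weak tiles are typical in dimension at least
three: for large fixed $n$, a random $n$-point subset of a growing box has
a normalized positive-definite weak tiling with probability tending to
one. Most of these sets have no periodic one and do not tile.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{weak tiling} by a finite nonempty set $A\subset\Z^d$ is a function
$x:\Z^d\to[0,\infty)$ with $\1_A*x\equiv1$. It is \emph{normalized} if
$x(0)=1$. When a normalized weak tiling exists, $A$ \emph{weakly tiles its
complement}, and we call $A$ a \emph{weak tile}. Lev and Matolcsi
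introduced this condition, proved that spectral sets satisfy it, and used
it to settle Fuglede's conjecture for convex bodies~\cite{LM}; see
also~\cite{KLM}. Translational tiles satisfy it as well. Weak tiles that
are neither tiles nor spectral were constructed by Kiss, Londner, Matolcsi
and Somlai~\cite{KLMS}, and in a cyclic group by Fan and Kiss~\cite{FK}.

Building on an argument of Fu and Song~\cite{FS}, Li and Shi~\cite{LS}
proved that every weak tile in $\Z$ has a periodic normalized weak tiling.
Their period can be computed from $A$ \cite[Corollary~6.2]{LS}, so weak
tiles in $\Z$ are recognized by a finite linear program.

For ordinary tilings, periodicity and decidability hold in
$\Z^2$~\cite{Bh}. Greenfeld and Tao disproved periodicity in high
dimensions~\cite{GT1}, and proved undecidability when the dimension is
part of the input~\cite{GT2}. Recent preprints give an aperiodic
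tile~\cite{OAI} and undecidability~\cite{DL} in $\Z^3$. These
constructions use the fact that a tiling takes only the values $0$ and
$1$. Weak tiling is the linear programming relaxation of tiling. Its
solutions can be averaged, and without the single condition $x(0)=1$ there
is always a constant solution. We show that this relaxation is still
undecidable.

\begin{theorem}\label{thm:undecidable}
For each fixed $d\ge3$, no algorithm decides whether a given finite set
$A\subset\Z^d$ weakly tiles its complement. The problem is
$\Pi^0_1$-complete.
\end{theorem}

Our second theorem shows that weak tiles which do not tile need no special
construction when $d\ge3$, and that the periodicity theorem of Li and Shi
fails there for most sets.

\begin{theorem}\label{thm:random}
Let $A=\{a_1,\dots,a_n\}$, where the $a_j$ are independent and uniform in
$\{1,\dots,N\}^d$. There are an integer $n_0$ and numbers
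$\varepsilon_d(n)$, tending to $0$ as $n\to\infty$, with the following
properties.
\begin{enumerate}[label=(\arabic*)]
\item If $d\ge3$ and $n\ge n_0$, the probability that $A$ has a normalized
positive-definite weak tiling tends to $1$ as $N\to\infty$.
\item For every $d\ge1$, the probability that $A$ tiles $\Z^d$ or has a
periodic normalized weak tiling is at most $\varepsilon_d(n)+o(1)$ as
$N\to\infty$.
\end{enumerate}
\end{theorem}

By part (2) and~\cite{LS}, weak tiles are rare when $d=1$. We do not know
whether Theorem~\ref{thm:undecidable} holds for $d=2$.

\subsection*{Set-up and precise statements}

For a finite nonempty subset $F$ of an abelian group, let $X_F^{(1)}$ be
the set of nonnegative functions $x$ on that group with $\1_F*x\equiv1$
and $x(0)=1$. Every weak tiling is bounded by $1$. The equation at
$\gamma+a$, for $a\in F$, shows that
\begin{equation}\label{eq:exclusion}
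 x(\gamma)=1\quad\Longrightarrow\quad
 x(\gamma+v)=0\ \text{ for all }v\in(F-F)\setminus\{0\}.
\end{equation}
\emph{Periodic} means invariant under a subgroup of finite index, and
\emph{almost periodic} is meant in the sense of Bohr. We write
$\Z_q=\Z/q\Z$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. The standard basis
vectors are $\e_1,\e_2,\dots$.

Let $C=(1,0)+2\Z^2$. A \emph{line system} consists of finitely supported
functions $Q_2,\dots,Q_m:2\Z^2\to\Z$ and a finite list of pairs $(w,T)$,
where $w\in C$ and $T$ is a three-element subset of $\{1,\dots,m\}$. A
\emph{solution} is a tuple of functions
$\varphi_1,\dots,\varphi_m:C\to\R$ such that
\begin{equation}\label{eq:line-system}
 \varphi_1\equiv1,\qquad
 Q_i*\varphi_i\equiv0\quad(2\le i\le m),\qquad
 \sum_{i\in T}\varphi_i(kw)=0,
\end{equation}
where the last relation is required for every listed pair $(w,T)$ and
every odd integer $k$. Theorem~\ref{thm:undecidable} rests on the
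following realization theorem.

\begin{theorem}\label{thm:realization}
From a line system one can compute a finite set $A\subset\Z^3$ with the
following properties.
\begin{enumerate}[label=(\arabic*)]
\item If the system has a solution with values in $[-2,2]$, then
$X_A^{(1)}\ne\varnothing$.
\item If $X_A^{(1)}\ne\varnothing$, then the system has a solution. If
$X_A^{(1)}$ contains an almost periodic function, then the system has a
solution consisting of almost periodic functions.
\end{enumerate}
\end{theorem}

Part (1) of Theorem~\ref{thm:random} comes from a statement about dilates.
We regard $\alpha\in\R^{n\times3}$ as a list of $n$ points of $\R^3$, and
apply $\lceil\cdot\rceil$ to each entry.

\begin{theorem}\label{thm:dilates}
Let $n\ge n_0$. For almost every $\alpha\in\R^{n\times3}$, the set of rows
of $\lceil N\alpha\rceil$ has a normalized positive-definite weak tiling
for all sufficiently large integers $N$.
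\end{theorem}

\paragraph*{Idea of proof}
We follow Greenfeld and Tao~\cite{GT1,GT2} in imposing several tiling
equations on a product of $\Z^2$ with a finite group, merging them into
one, and lifting the result to a lattice. Keeping the finite group cyclic,
as in~\cite{OAI}, keeps the dimension equal to three. The merging and
lifting use the familiar dents and bumps of jigsaw tiles, which we show
remain effective for fractional weights.

The encoding itself has to be different. A weak tiling by a full fibre is
a field of probability measures. The condition $x(0)=1$ can force a chosen
random coordinate to be deterministic along a subgroup, while allowing it
to be uniform elsewhere. With such coordinates we impose arbitrary
zero-sum convolution equations together with boundary values on subgroups.
This is enough to realize every line system. In a line system, parallel
projection between two lines multiplies the parameter $k$ by a constant.
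The recurrence with polynomial $1+z+\dots+z^{q-1}$ tests whether $q$
divides $k$. These two operations simulate a counter machine, with its
counters stored as exponents in the manner of Minsky~\cite{Mi} and
Conway~\cite{Co}.

For Theorem~\ref{thm:dilates} we use the zero set of the mask polynomial,
which in dimension three typically consists of curves. As $N$ grows, these
curves equidistribute in the space of closed planar $n$-gons with unit
sides. The natural measure on that space has Fourier coefficients
$-1/(n-1)$ at the frequencies $\e_i-\e_j$, and $O(n^{-2})$ at all other
nonzero frequencies. We transfer these bounds to the curves, uniformly in
the frequency.

\paragraph*{Structure of the paper}
Section~\ref{sec:single} reduces several tiles to one, and
Section~\ref{sec:linear} proves Theorem~\ref{thm:realization}. Counter
machines are encoded in Section~\ref{sec:machines}.
Section~\ref{sec:zeros}, which is independent of these three sections,
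proves Theorem~\ref{thm:dilates} and estimates the probability of a
torsion zero. Theorems~\ref{thm:undecidable} and~\ref{thm:random} follow
in Section~\ref{sec:main}, and two consequences in
Section~\ref{sec:consequences}.

\section{Reduction to a single tile}
\label{sec:single}

Let $D>1$, let $\Gamma=\Z^2\times\Z_D$, and let $G$ be a finite abelian
group. We identify $\Z^2$ with $\Z^2\times\{0\}\subset\Gamma$.

\begin{lemma}\label{lem:merge}
Given finitely many finite nonempty subsets of $\Gamma\times G$, one of
which is $F_0=\{0\}\times G$, one can compute an integer $N$ and a finite
set $F\subset\Gamma\times G$ with the following property. Put
$\iota(n,j)=(Nn,j)$. Then $x\in X_F^{(1)}$ if and only if $x$ is supported
on $\iota(\Gamma)\times G$ and $(\gamma,g)\mapsto x(\iota(\gamma),g)$ is a
normalized weak tiling for each of the given sets.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_5$ be the elements $(\pm\e_1,0)$, $(\pm\e_2,0)$, $(0,1)$,
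which generate $\Gamma$ as a monoid. Put $E_i=\{-u_i\}\times G$ for
$i\le5$, and list the given sets as $E_6,\dots,E_m$. Let $N=3m+3$ and
$B=\{0,\dots,N-1\}^2$. For $1\le i\le m$ mark the two cells $t_i=(m,3i)$
and $t_i+i\e_1$ of $B$, and assign $F^c=E_i$ to both of these cells $c$.
Let $U$ be the set of unmarked cells, and put $F^c=F_0$ for $c\in U$.
Define
\[
 F=\bigcup_{c\in B}\{(c+\iota(\gamma),g):(\gamma,g)\in F^c\}.
\]
If $x$ is supported on $\iota(\Gamma)\times G$, the equation $\1_F*x=1$ on
the coset $(c+\iota(\Gamma))\times G$ is the weak tiling equation for
$F^c$. The sets $E_1,\dots,E_5$ are translates of $F_0$. It therefore
suffices to show that every $x\in X_F^{(1)}$ has this support.

Let $P$ be the projection of $F$ to $\Gamma$, so that $U\subset P$, and
put $W(\gamma)=\sum_gx(\gamma,g)$. For $c\in U$, the part
$\{c\}\times G$ of $F$ contributes $W(\gamma)$ to the equation at
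$(\gamma+c,g)$, for every $g$. Hence $W\le1$, $W(0)=1$, and
\begin{equation}\label{eq:column}
 W(\gamma)=1\quad\Longrightarrow\quad
 W(\gamma+v)=0\ \text{ for all }v\in(U-P)\setminus\{0\}.
\end{equation}

Fix $i\le5$. The only point of $P$ in $t_i+\iota(\Gamma)$ is
$b_i=t_i-\iota(u_i)$, so $t_i\notin P$. For every $a\in P\setminus\{b_i\}$
there is a vector $v$ with $a+v\in P$ and $t_i+v\in U$. Indeed, if
$a\in U$, then one of $v=\pm\e_2$ works. Otherwise $a$ lies in the coset
of a marked cell other than $t_i$, and we take the vector from that cell
to its partner. This vector is $\pm l\e_1$ with $1\le l\le m$, and it
differs from $i\e_1$. It follows that
\[
 t_i-a=(t_i+v)-(a+v)\in(U-P)\setminus\{0\}.
\]
If $W(\gamma)=1$, then by~\eqref{eq:column} only $\{b_i\}\times G$
contributes to the equation at $(\gamma+t_i,g)$. Thus
$W(\gamma+\iota(u_i))=1$.

Consequently $W=1$ on $\iota(\Gamma)$. Since $|U|>N^2/2$, the set $U-U$
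meets every coset of $N\Z^2$. By~\eqref{eq:column}, $W$ vanishes outside
$\iota(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:lift}
From a finite nonempty set $F\subset\Z^2\times\Z_L$ one can compute a
finite set $A\subset\Z^3$ such that $X_A^{(1)}\ne\varnothing$ if and only
if $X_F^{(1)}\ne\varnothing$. If $X_A^{(1)}$ contains an almost periodic
function, then so does $X_F^{(1)}$.
\end{lemma}

\begin{proof}
Let
\[
 A_0=\{(5n_1+i,n_2,g):\ (n_1,n_2,g\bmod L)\in F,\ 0\le g<L,\ |i|\le2\}.
\]
Choose $t\in A_0$ whose first coordinate is divisible by $5$, and put
$A=(A_0\setminus\{t\})\cup\{t-L\e_3\}$. Convolution with $\1_A$ and with
$\1_{A_0}$ agree on $L\e_3$-periodic functions. Given $y\in X_F^{(1)}$,
set $x(5n_1,n_2,g)=y(n_1,n_2,g\bmod L)$ and $x=0$ elsewhere. Then
$x\in X_A^{(1)}$.

Conversely, let $x\in X_A^{(1)}$. Each $a\in A_0\setminus\{t\}$ has a
neighbour $a\pm\e_1$ in $A$, and both points $t\pm\e_1$ lie in $A$. Hence
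$t-a\in(A-A)\setminus\{0\}$. By~\eqref{eq:exclusion} and the equation at
$\gamma+t$, the equality $x(\gamma)=1$ implies $x(\gamma+L\e_3)=1$.
Therefore any pointwise limit point $\bar x$ of the averages
$K^{-1}\sum_{k=0}^{K-1}x(\,\cdot+kL\e_3)$ is an $L\e_3$-periodic element
of $X_A^{(1)}$. The function
\[
 y(n_1,n_2,g)=\sum_{|i|\le2}\bar x(5n_1-i,n_2,g)
\]
is a weak tiling by $F$ with $y(0)\ge1$, so $y\in X_F^{(1)}$. If $x$ is
almost periodic, the averages converge uniformly, and $y$ is almost
periodic.
\end{proof}

\section{Linear equations as weak tilings}
\label{sec:linear}

\subsection{Convolution equations and boundary values}

Now let $D>1$ be odd. Let $\Gamma_0$ be the subgroup of
$\Gamma=\Z^2\times\Z_D$ on which the first coordinate is even, and put
$\Gamma_1=\Gamma\setminus\Gamma_0$. A \emph{boundary problem} consists of
finitely many finitely supported functions $R:\Gamma_0\to\Z$ with
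$\sum_\gamma R(\gamma)=0$, and finitely many pairs $(H,\epsilon)$. Here
$H\le\Gamma$ is a subgroup given by generators and $\epsilon\in\{0,1\}$. A
solution is a function $f:\Gamma_1\to[0,1]$ such that
\begin{equation}\label{eq:boundary}
 R*f=0\ \text{ on }\Gamma_1,\qquad f=\epsilon\ \text{ on }H\cap\Gamma_1
\end{equation}
for all the given $R$ and $(H,\epsilon)$.

\begin{proposition}\label{prop:boundary}
From a boundary problem one can compute a finite set $A\subset\Z^3$ such
that the problem has a solution if and only if $X_A^{(1)}\ne\varnothing$.
If $X_A^{(1)}$ contains an almost periodic function, then the problem has
an almost periodic solution.
\end{proposition}

\begin{proof}
Choose distinct odd primes not dividing $D$: a prime $p_H$ for each pair
$(H,\epsilon)$, and a prime $p_R\ge\|R\|_1$ for each $R$. Put
\[
 G=\Z_2\times\prod_H\Z_{p_H}\times\prod_R\Z_{p_R},
\]
and denote the coordinates of $g\in G$ by $b$, $g_H$ and $g_R$. Let
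$\beta$ be the element of order two. The group $\Z_D\times G$ is cyclic.
By Lemmas~\ref{lem:merge} and~\ref{lem:lift}, it is enough to express the
problem by several tiles in $\Gamma\times G$.

The first tile is $F_0=\{0\}\times G$. Its normalized weak tilings are the
functions $x$ for which each $\mu_\gamma=x(\gamma,\cdot)$ is a probability
measure on $G$ and $\mu_0=\delta_0$. For such an $x$ put
\begin{equation}\label{eq:f}
 f(\gamma)=\mu_\gamma(b=1).
\end{equation}

For a pair $(H,\epsilon)$ define the homomorphism $\chi:\Gamma\to G$ by
$\chi=0$ on $\Gamma_0$ and $\chi=\epsilon\beta$ on $\Gamma_1$. Let
$S=\{g:(b,g_H)\in\{(0,0),(1,1)\}\}$. For each nonzero generator $h$ of $H$
take the tile
\[
 \bigl(\{0\}\times(G\setminus S)\bigr)\cup
 \bigl(\{h\}\times(S+\chi(h))\bigr).
\]
Its weak tiling equation is equivalent to
\begin{equation}\label{eq:H-tile}
 \1_S*\mu_\gamma=\1_S*\mu_{\gamma-h}*\delta_{\chi(h)}
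 \qquad(\gamma\in\Gamma).
\end{equation}

For each $R$ write $R=\sum_{k\in\Z_{p_R}}(\delta_{u_k}-\delta_{v_k})$ with
$u_k,v_k\in\Gamma_0$, adding terms with $u_k=v_k=0$ if necessary. Take the
tile
\[
 \bigcup_{k\in\Z_{p_R}}
 \bigl(\{u_k\}\times\{b=1,\ g_R=k\}\bigr)\cup
 \bigl(\{v_k\}\times\{b=0,\ g_R=k\}\bigr).
\]
Its equation says that, for all $\gamma\in\Gamma$, $i\in\Z_2$ and
$l\in\Z_{p_R}$,
\begin{equation}\label{eq:R-tile}
 \sum_k\Bigl(\mu_{\gamma-u_k}(b=i+1,\ g_R=l-k)
 +\mu_{\gamma-v_k}(b=i,\ g_R=l-k)\Bigr)=1.
\end{equation}

Suppose that $x$ is a normalized weak tiling for all these tiles. Summing
\eqref{eq:R-tile} over $l$, with $i=0$, gives $R*f=0$. Next, the set
$\{(0,0),(1,1)\}$ has trivial stabilizer in $\Z_2\times\Z_{p_H}$. Hence a
probability measure $\mu$ satisfies $\1_S*\mu=\1_{S+g}$ only if it is
concentrated on the elements with the same coordinates $(b,g_H)$ as $g$.
By~\eqref{eq:H-tile} and $\mu_0=\delta_0$, we have
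$\1_S*\mu_\gamma=\1_{S+\chi(\gamma)}$ for all $\gamma\in H$. Thus
$f=\epsilon$ on $H\cap\Gamma_1$, and $f$ solves~\eqref{eq:boundary}.
Formula~\eqref{eq:f} preserves almost periodicity.

Conversely, let $f$ be a solution, and extend it by $0$ on $\Gamma_0$. Let
$\mu_\gamma$ be the product measure under which
\begin{itemize}[itemsep=0pt]
\item $b=1$ with probability $f(\gamma)$;
\item $g_H=0$ if $\gamma\in H$, and $g_H$ is uniform otherwise;
\item $g_R=0$ if $\gamma\in\Gamma_0$, and $g_R$ is uniform otherwise.
\end{itemize}
Then $\mu_0=\delta_0$. Both sides of~\eqref{eq:H-tile} equal
$\1_{S+\chi(\gamma)}$ if $\gamma\in H$, and both equal the constant
$1/p_H$ otherwise. For $\gamma\in\Gamma_0$, one term
in~\eqref{eq:R-tile} is $1$ and the others are $0$. For
$\gamma\in\Gamma_1$, the left side of~\eqref{eq:R-tile} is
$1\pm(R*f)(\gamma)/p_R=1$.
\end{proof}

\subsection{Realization of line systems}

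\begin{proof}[Proof of Theorem~\ref{thm:realization}]
We construct a boundary problem and apply
Proposition~\ref{prop:boundary}. Let $\cS$ consist of $\{0\}$, $\{0,1\}$
and all subsets of $\{1,\dots,m\}$ with at most three elements. This
family is closed under taking subsets. The set $\{0,1\}$ and the
three-element sets are maximal in it.

Choose distinct primes $s_0,\dots,s_m>48|\cS|$, put $M=3s_0\cdots s_m$,
and choose a prime $p>M$. Let $D=Mp$, and write
\[
 j=(j_*,j_0,\dots,j_m,j_\infty)\in
 \Z_3\times\Z_{s_0}\times\dots\times\Z_{s_m}\times\Z_p=\Z_D.
\]
Define functions on $\Z_D$ by
\[
 \kappa=3\cdot\1_{\{j_*=0\}}-1,\qquad
 \kappa_i=s_i\1_{\{j_i=0\}}-1,\qquad
 \kappa_S=\prod_{i\in S}\kappa_i.
\]
The equations of the boundary problem are given by the following functions
$R$ on $\Z^2\times\Z_D$. Each is supported in $\Gamma_0$ and has sum zero.
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
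\item $(\delta_0-\delta_{2\e_1})\otimes1$ and
$(\delta_0-\delta_{\e_2})\otimes1$;
\item $\delta_0\otimes\kappa_0$, and $\delta_0\otimes\kappa\kappa_S$ for
all $S\in\cS$ with $|S|\ne1$, including $S=\varnothing$;
\item $Q_i\otimes\kappa\kappa_i$ for $2\le i\le m$.
\end{enumerate}
The boundary values are:
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $1$ on $\Z(1,1)\times\{j_\infty=0\}$;
\item $0$ on $(\Z\times2\Z)\times\{j_*=j_0=0\}$ and on
$(\Z\times2\Z)\times\{j_0=j_1=0\}$;
\item $0$ on $\Z w\times\{j_i=0\text{ for all }i\in T\}$, for each listed
pair $(w,T)$.
\end{enumerate}
For a function $\psi$ on $\Z_D$ put
$\langle\psi\rangle_n=\sum_j\psi(j)f(n,j)$.

\smallskip
\emph{From the boundary problem to the line system.}
Let $f$ be a solution, and evaluate its equations at $j=0$. By (E1), the
number $c=\langle1\rangle_n$ is the same for all $n$ with odd first
coordinate. By (B1), $c>0$. For $n\in C$ and $0\le i\le m$ define
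$\varphi_i(n)=\langle\kappa\kappa_i\rangle_n/c$. Then (E3) gives
$Q_i*\varphi_i=0$, and (E2) gives
\[
 \Bigl\langle\kappa\prod_{i\in S}(1+\kappa_i)\Bigr\rangle_n
 =c\sum_{i\in S}\varphi_i(n)\quad(S\in\cS),\qquad
 \langle(1+\kappa)(1+\kappa_0)\rangle_n=c\,(1+\varphi_0(n)).
\]
The functions $1+\kappa$ and $1+\kappa_i$ are supported on $\{j_*=0\}$ and
$\{j_i=0\}$. So (B2) yields $1+\varphi_0=0$ and $\varphi_0+\varphi_1=0$,
whence $\varphi_1\equiv1$. Likewise (B3) yields the last relation
in~\eqref{eq:line-system}. If $f$ is almost periodic, so are the
$\varphi_i$. This proves (2).

\smallskip
\emph{From the line system to the boundary problem.}
Let $(\varphi_i)$ be a solution with values in $[-2,2]$, and put
$\varphi_0\equiv-1$. Fix $n\in C$. For $S,J\in\cS$ let
\[
 y_S=\frac{\sum_{i\in S}\varphi_i(n)}{\prod_{i\in S}s_i},\qquad
 z_J=\sum_{S\in\cS,\ S\supset J}(-1)^{|S\setminus J|}y_S.
\]
M\"obius inversion gives $\sum_{J\supset S}z_J=y_S$. Also
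$\sum_J|z_J|\le8\sum_S|y_S|<1$, by the choice of the $s_i$.

Call the pair $(\kappa(j),\{0\le i\le m:j_i=0\})$ the \emph{type} of $j$.
We define a probability measure $\pi_n$ on $\Z_D$ that is uniform on each
type. For $J\in\cS$, give mass $z_J/2$ to the type $(2,J)$ if $z_J>0$, and
mass $|z_J|$ to the type $(-1,J)$ if $z_J<0$. Add the remaining mass to
the types $(2,\varnothing)$ and $(-1,\varnothing)$ in the ratio $1:2$.
The integral of $\kappa$ over the two types with second entry $J$ is then
$z_J$. Consequently
\[
 \int\kappa\prod_{i\in S}(1+\kappa_i)\,d\pi_n=\sum_{i\in S}\varphi_i(n)
 \qquad(S\in\cS).
\]
A second inversion gives
\begin{equation}\label{eq:moments}
 \int\kappa\kappa_i\,d\pi_n=\varphi_i(n),\qquad
 \int\kappa\kappa_S\,d\pi_n=0\quad(S\in\cS,\ |S|\ne1).
\end{equation}
We have $z_{\{0,1\}}=0$ and $z_{\{0\}}=-1/s_0$. Thus the event $j_0=0$ has
probability $1/s_0$, so $\int\kappa_0\,d\pi_n=0$. On this event
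$j_*\ne0$ and $j_1\ne0$ almost surely. If $n=kw$ for a listed pair
$(w,T)$, then $z_T=y_T=0$, so the event that $j_i=0$ for all $i\in T$ is
null.

Define $f(n,j)=M\pi_n(j)$ for $n\in C$, and $f(n,j)=\1_{\{j_\infty=0\}}$
for $n\in C+\e_2$. Since $\pi_n(j)$ does not depend on $j_\infty$, it is
at most $1/p$, and so $0\le f\le1$. Conditions (B1)--(B3) hold. So does
(E1), because $\langle1\rangle_n=M$ on both cosets. Equations (E2) and
(E3) hold at $j=0$: on $C$ by the preceding paragraph, and on $C+\e_2$
because all the moments involved vanish.

It remains to pass from $j=0$ to all $j$. Put
$\kappa_\infty=p\1_{\{j_\infty=0\}}-1$. The function $f(n,\cdot)$ depends
only on which coordinates of $j$ vanish. It is therefore a linear
combination of products of distinct functions among
$\kappa,\kappa_0,\dots,\kappa_m,\kappa_\infty$. Two different such
products have convolution zero, and each product $\psi$ satisfies
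$\psi*\psi=D\psi$. Hence
$\psi*f(n,\cdot)=\langle\psi\rangle_n\,\psi/\psi(0)$, and (E2) and (E3)
hold everywhere. This proves (1).
\end{proof}

\section{Counter machines}
\label{sec:machines}

A \emph{machine} has finitely many states, among them an initial state
$s_{\rm in}$ and a halting state $s_{\rm h}$. A configuration is a pair
$(s,k)$, where $s$ is a state and $k$ is an odd integer. Each state
$s\ne s_{\rm h}$ carries a prime $q\in\{3,5\}$ and an instruction of one
of the forms
\begin{equation}\label{eq:instructions}
 (s,k)\mapsto(s',qk),\qquad\text{or}\qquad
 (s,k)\mapsto
 \begin{cases}(s',k/q),&q\mid k,\\ (s'',k),&q\nmid k.\end{cases}
\end{equation}
This is a two-counter machine whose counters are the exponents of $3$ and
$5$ in $k$. By Minsky's theorem~\cite[Chapter~14]{Mi}, deciding whether
the run from $(s_{\rm in},1)$ is infinite is $\Pi_1^0$-complete.

Put $u=(0,2)$. An unknown of a line system with $Q_i=\delta_0-\delta_u$ is
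just a function $Y(k)$ of the odd first coordinate $k$. We call such
unknowns \emph{sequences}. The constant $\varphi_1=1$ also counts as a
sequence. Unknowns with $Q_i=\delta_0$ vanish identically, and we use them
to pad relations with fewer than three terms.

\begin{lemma}\label{lem:gadgets}
Consider finitely many sequences, subject to finitely many conditions of
the following forms, where $q\in\{3,5\}$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $Y(k)=0$ for all odd $k$, or $Y(k)+Y'(k)=0$ for all odd $k$, where
$Y'$ is another sequence;
\item $Y(k)=Y'(qk)$ for all odd $k$;
\item $Y(k)=Y'(k)$ for all odd $k$ not divisible by $q$.
\end{enumerate}
One can compute a line system, having these sequences among its unknowns,
such that every solution satisfies the conditions. Conversely, any
sequences with values in $[-1,1]$ that satisfy the conditions extend to a
solution with values in $[-2,2]$.
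\end{lemma}

\begin{proof}
Each condition receives its own auxiliary unknowns.

(i) These are relations with $w=(1,0)$.

(ii) Let $w=(1,0)$ and $w'=(q,2)$. Add an unknown $\theta$ with recurrence
$\delta_0-\delta_{w'-w}$. Require $Y+\theta=0$ at the odd multiples of
$w$, and $Y'+\theta=0$ at those of $w'$. Since $\theta(kw)=\theta(kw')$,
condition (ii) follows. Conversely, the sets $kw+\Z(w'-w)$ are pairwise
disjoint. For odd $k$ put $\theta=-Y(k)$ on this set, and put $\theta=0$
elsewhere.

(iii) By (i), add the sequence $-Y'$ as a new unknown. Add an unknown
$\theta$ with recurrence $\sum_{t=0}^{q-1}\delta_{tu}$. Require
$Y-Y'+\theta=0$ at the odd multiples of each vector $(1,2t)$,
$0\le t<q$. That is,
\begin{equation}\label{eq:test}
 Y(k)-Y'(k)+\theta\bigl((k,0)+ktu\bigr)=0\qquad(0\le t<q).
\end{equation}
The recurrence makes $\theta$ periodic under $qu$, with sum zero over a
period. If $q\nmid k$, then $kt$ runs through all residues modulo $q$, and
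summing~\eqref{eq:test} gives $Y(k)=Y'(k)$. Conversely, suppose that (iii)
holds. Put $\theta=Y'(k)-Y(k)$ on $(k,0)+q\Z u$, put $\theta=Y(k)-Y'(k)$
on $(k,0)+u+q\Z u$, and put $\theta=0$ elsewhere. The recurrence holds.
If $q\nmid k$, then $\theta(k,\cdot)=0$ and \eqref{eq:test} holds by
(iii). If $q\mid k$, it holds because all its points lie in
$(k,0)+q\Z u$.
\end{proof}

\begin{proposition}\label{prop:machine}
From a machine one can compute a line system which has no solution if the
run from $(s_{\rm in},1)$ halts, and has a solution with values in
$[-2,2]$ otherwise.
\end{proposition}

\begin{proof}
Take a sequence $Y_s$ for each state, and one further sequence $Z$. Impose
\[
 Y_{s_{\rm h}}=0,\qquad Z(k)=1\quad(3\nmid k),\qquad
 Y_{s_{\rm in}}(k)=Z(k)\quad(5\nmid k).
\]
For an instruction of the first form in~\eqref{eq:instructions}, impose
$Y_s(k)=Y_{s'}(qk)$. For one of the second form, impose
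$Y_{s'}(k)=Y_s(qk)$ for all odd $k$, and $Y_s(k)=Y_{s''}(k)$ for
$q\nmid k$. Apply Lemma~\ref{lem:gadgets}.

In any solution, $Y_s(k)$ is constant along each run, and
$Y_{s_{\rm in}}(1)=1$. So the run from $(s_{\rm in},1)$ cannot halt.
Conversely, suppose that this run is infinite. Then so is the run from
$(s_{\rm in},k)$ for every odd $k$ prime to $15$. Let $Y_s(k)=1$ if the
run from $(s,k)$ is infinite, and $Y_s(k)=0$ otherwise. Let $Z(k)=1$ if
$3\nmid k$, and $Z(k)=Y_{s_{\rm in}}(k)$ otherwise. These sequences
satisfy all the conditions.
\end{proof}

\section{Zeros of a typical mask polynomial}
\label{sec:zeros}

For a finite set $A\subset\Z^d$ write $P_A(t)=\sum_{a\in A}e(a\cdot t)$,
$t\in\T^d$. For a measure $\sigma$ on a torus write
$\widehat\sigma(m)=\int e(m\cdot t)\,d\sigma(t)$. Suppose that $|A|=n>1$,
and that $\sigma$ is a probability measure supported on $\{P_A=0\}$ with
\begin{equation}\label{eq:goal}
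 \operatorname{Re}\widehat\sigma(m)\ge-\frac1{n-1}\qquad(m\in\Z^d).
\end{equation}
Then $x=\frac1n+(1-\frac1n)\operatorname{Re}\widehat\sigma$ is a
positive-definite element of $X_A^{(1)}$. We shall construct such a
measure.

Where a smooth complex-valued function $\Phi$ is a submersion,
$\delta(\Phi(y))\,dy$ denotes the limit of
$(\pi\varepsilon^2)^{-1}\1_{\{|\Phi|<\varepsilon\}}\,dy$ as
$\varepsilon\to0$. This measure has a smooth positive density on the
manifold $\{\Phi=0\}$. In $\R^3$ it is arc length divided by
$|\nabla\operatorname{Re}\Phi\times\nabla\operatorname{Im}\Phi|$.

\subsection{A measure on closed polygons}

Let $S(\theta)=\sum_{j=1}^ne(\theta_j)$ on $\T^n$. Let $V$ be the set of
zeros of $S$ at which the vectors
\[
 \mathbf c(\theta)=(\cos2\pi\theta_j)_j,\qquad
 \mathbf s(\theta)=(\sin2\pi\theta_j)_j
\]
are linearly independent. These are the regular zeros, so $V$ is a
manifold of dimension $n-2$.

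\begin{lemma}\label{lem:polygon}
For all sufficiently large $n$, the measure $\delta(S(\theta))\,d\theta$
on $V$ has finite positive mass $c_n$. The corresponding probability
measure $\rho$ satisfies $\widehat\rho(\e_i-\e_j)=-1/(n-1)$ for $i\ne j$,
and $|\widehat\rho(k)|\le1/(2n)$ for every other nonzero $k\in\Z^n$.
\end{lemma}

\begin{proof}
We use Bessel functions, as in Kluyver's formula for the planar random
walk. Landau's inequality~\cite{La} gives $|J_l(r)|\le0.79\,r^{-1/3}$ for
all $l\in\Z$ and $r>0$. The image of $e(k\cdot\theta)\,d\theta$ under $S$
has a Fourier transform of modulus $\prod_j|J_{k_j}(|\xi|)|$,
$\xi\in\R^2$. For $n\ge7$ this is integrable, so the image has a
continuous density $f_k$, and
\begin{equation}\label{eq:bessel}
 2\pi|f_k(0)|\le\int_0^\infty\prod_j|J_{k_j}(r)|\,r\,dr,\qquad
 2\pi f_0(0)=\int_0^\infty J_0(r)^n\,r\,dr.
\end{equation}
It follows that the measures
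$(\pi\varepsilon^2)^{-1}\1_{\{|S|<\varepsilon\}}\,d\theta$ converge weakly
to a measure on $\{S=0\}$ with Fourier coefficients $f_k(0)$. This limit
is invariant under the diagonal circle, so $f_k(0)=0$ unless
$\sum_jk_j=0$. By dominated convergence, $f_k(0)\to0$ as $k\to\infty$. By
Wiener's lemma on the quotient torus, every coset of the diagonal circle
is therefore null. The zeros of $S$ outside $V$ form finitely many such
cosets. Thus the limit is $\delta(S)\,d\theta$ on $V$, and $c_n=f_0(0)$.

The range $r\ge1$ contributes $O(0.79^n)$ to the integrals
in~\eqref{eq:bessel}. For $0\le r\le1$ the power series give
\[
 J_0(r)\ge1-r^2/4,\qquad |J_l(r)|\le r^{|l|}e^{-r^2/5}\quad(l\in\Z).
\]
The first bound shows that $c_n\ge c/n$ for large $n$, with $c>0$
absolute. If $k\ne0$ has sum zero and is not of the form $\e_i-\e_j$, then
$\sum_j|k_j|\ge4$. The second bound then gives
\[
 |f_k(0)|\le\int_0^1r^5e^{-nr^2/5}\,dr+O(0.79^n)=O(n^{-3}),
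\]
so $\widehat\rho(k)=O(n^{-2})$ uniformly in $k$. Finally, the numbers
$\widehat\rho(\e_i-\e_j)$ with $i\ne j$ are all equal by symmetry. The
identity $\int S(\theta)e(-\theta_1)\,d\rho=0$ determines their value.
\end{proof}

Fix $n_0\ge8$ so that the lemma holds for $n\ge n_0$, and fix such an $n$.
For $\beta\in\R^{n\times3}$ put
\[
 \tau_\beta(\theta)=\beta^\tr\mathbf c(\theta)\times
 \beta^\tr\mathbf s(\theta)\in\R^3.
\]
For the function $\Phi(y)=S(\theta+\beta y)$ on $\R^3$ we have
$\nabla\operatorname{Re}\Phi\times\nabla\operatorname{Im}\Phi
=4\pi^2\tau_\beta(\theta+\beta y)$.

\begin{lemma}\label{lem:nonflat}
For almost every $\alpha\in\R^{n\times3}$, we have
$\rho\{\theta:\tau_\alpha(\theta)\cdot v=0\}=0$ for every nonzero
$v\in\R^3$.
\end{lemma}

\begin{proof}
Let $W\subset\R^n$ be a subspace of dimension at most $4$. If the span of
$\mathbf c(\theta)$ and $\mathbf s(\theta)$ meets $W\setminus\{0\}$, then
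$(\cos2\pi(\theta_j-\phi))_j\in W$ for some $\phi\in\T$. The number $\phi$
and this vector determine $\theta$ up to finitely many choices. So these
$\theta$ form a semialgebraic set of dimension at most $5<n-2$, which is
$\rho$-null. Hence, for $\rho^{\otimes3}$-almost every triple
$(\theta^1,\theta^2,\theta^3)$, the six vectors
$\mathbf c(\theta^i),\mathbf s(\theta^i)$ are independent.

For such a triple their images under $\alpha^\tr$ can be prescribed
freely. Thus
$\det(\tau_\alpha(\theta^1),\tau_\alpha(\theta^2),\tau_\alpha(\theta^3))$
is a nonzero polynomial in $\alpha$. By Fubini's theorem, for almost every
$\alpha$ this determinant is nonzero for almost every triple. For such an
$\alpha$, the vector $\tau_\alpha(\theta)$ cannot lie in a fixed plane
through the origin with positive probability.
\end{proof}

\subsection{Equidistribution of the zero curves}

Fix $\alpha$ as in Lemma~\ref{lem:nonflat}, and assume also that
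$\alpha^\tr k\ne0$ for all nonzero $k\in\Z^n$. This excludes only a null
set. Write $a=a(N)=\lceil N\alpha\rceil$, and let $A$ be the set of rows
of $a$. For large $N$ the rows are distinct, and $P_A(t)=S(at)$. The open
set $O=\{\theta\in\T^n:\tau_\alpha(\theta)\ne0\}$ has full $\rho$-measure.
For $g\in C_c^\infty(O)$ and large $N$, define a finite measure on $\T^3$
by
\[
 \sigma_N^g=c_n^{-1}\,g(at)\,\delta(S(at))\,dt.
\]

\begin{lemma}\label{lem:equidistribution}
Let $g\in C_c^\infty(O)$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For each $k\in\Z^n$, we have
$\widehat{\sigma_N^g}(a^\tr k)\to\int e(k\cdot\theta)g(\theta)\,d\rho$ as
$N\to\infty$.
\item Let $N\to\infty$ along any sequence, and let $m_N\in\Z^3$. If, for
each $k\in\Z^n$, the equality $m_N=a(N)^\tr k$ holds only finitely often,
then $\widehat{\sigma_N^g}(m_N)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(\R^3)$ with $\int\psi=1$. For $\theta\in\T^n$,
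$\eta\in\R^3$ and $\beta$ near $\alpha$, put
\[
 K_g(\theta;\beta,\eta)=c_n^{-1}\int_{\R^3}\psi(y)\,e(\eta\cdot y)\,
 g(\theta+\beta y)\,\delta(S(\theta+\beta y))\,dy.
\]
Since $\tau_\beta$ is bounded away from zero on the support of $g$, the
implicit function theorem shows that $K_g$ is jointly continuous. It also
shows that the limit defining $\delta$ is uniform in $\theta$. Translation
invariance of Haar measure on $\T^3$ and on $\T^n$ therefore gives
\begin{equation}\label{eq:local}
 \widehat{\sigma_N^g}(m)=\int_{\T^3}e(m\cdot t)\,
 K_g\Bigl(at;\frac aN,\frac mN\Bigr)\,dt,\qquad
 \int g\,d\rho=\int_{\T^n}K_g(\theta;\alpha,0)\,d\theta.
\end{equation}

If $m_N/N\to\eta$, then $K_g(\,\cdot\,;a/N,m_N/N)$ converges uniformly to
$K_g(\,\cdot\,;\alpha,\eta)$. Approximate this function uniformly by
trigonometric polynomials, and use
\[
 \int_{\T^3}e(m\cdot t)\,e(-k\cdot at)\,dt=\1_{\{m=a^\tr k\}}.
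\]
For fixed $k\ne0$ we have $a^\tr k\ne0$ when $N$ is large. Taking $m_N=0$
thus proves (i) for $k=0$, and replacing $g$ by $e(k\cdot\theta)g$ proves
it in general. The same argument proves (ii) when $m_N/N$ converges.

Passing to subsequences, it remains to prove (ii) when $\eta=m_N/N$
satisfies $|\eta|\to\infty$ and $\eta/|\eta|\to v$. Given
$\varepsilon>0$, choose a smooth function $\chi:\T^n\to[0,1]$ that equals
$1$ where $|\tau_\alpha\cdot v|\le\varepsilon$ and vanishes where
$|\tau_\alpha\cdot v|\ge2\varepsilon$. Fix $g_1\in C_c^\infty(O)$ with
$g_1\ge|g|$. By (i),
\[
 \limsup_N\bigl|\widehat{\sigma_N^{g\chi}}(m_N)\bigr|
 \le\int g_1\chi\,d\rho.
\]
By Lemma~\ref{lem:nonflat}, the right side tends to $0$ with
$\varepsilon$.

For the remaining part $h=g(1-\chi)$ we integrate by parts. Put
$\beta=a/N$ and $\xi(y)=\tau_\beta(\theta+\beta y)$. The vector field
$\xi$ is tangent to the curve $S(\theta+\beta y)=0$, and $\delta(S)\,dy$
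is a constant multiple of its time parameter. Hence
$\int\xi\cdot\nabla\Psi\,\delta(S)\,dy=0$ for every smooth $\Psi$ with
compact support in $\{\xi\ne0\}$. For large $N$ we have
$|\eta\cdot\xi|\ge\varepsilon|\eta|/2$ on the support of
$h(\theta+\beta y)$. Therefore
\[
 K_h(\theta;\beta,\eta)=-c_n^{-1}\int e(\eta\cdot y)\;
 \xi\cdot\nabla\Bigl(\frac{\psi(y)\,h(\theta+\beta y)}
 {2\pi i\,\eta\cdot\xi(y)}\Bigr)\,\delta(S(\theta+\beta y))\,dy
 =O(|\eta|^{-1}),
\]
where the implied constant depends on $\varepsilon$ but not on $\theta$ or
$N$. By~\eqref{eq:local}, $\widehat{\sigma_N^h}(m_N)\to0$. Letting
$\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
Let $\varepsilon>0$ be small. The implied constants in this proof depend
only on $n$. Choose $g\in C_c^\infty(O)$ with $0\le g\le1$ and
$\int(1-g)\,d\rho<\varepsilon$. We first note that
\begin{equation}\label{eq:uniform}
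 \limsup_{N\to\infty}\ \sup_{m\notin A-A}
 \bigl|\widehat{\sigma_N^g}(m)\bigr|\le\frac1{2n}+\varepsilon.
\end{equation}
Indeed, take any $m_N\notin A-A$ along a sequence of values of $N$. Either
Lemma~\ref{lem:equidistribution}(ii) applies, or $m_N=a^\tr k$ along a
subsequence for a fixed $k$. In the second case $k$ is neither $0$ nor of
the form $\e_i-\e_j$, and we apply Lemmas~\ref{lem:equidistribution}(i)
and~\ref{lem:polygon}.

Next we correct the coefficients on $A-A$. Let $\mathcal F$ be the real
vector space of functions on $V$ spanned by the real and imaginary parts
of $e(\theta_i-\theta_j)$, $1\le i,j\le n$. Since $\rho$ has full support
in $V$, this space has a basis $\phi_1,\dots,\phi_r$ that is orthonormal
in $L^2(\rho)$. Regard the $\phi_i$ as real trigonometric polynomials on
$\T^n$. By Lemma~\ref{lem:equidistribution}(i), for large $N$,
\[
 \int(\phi_i\phi_j)(at)\,d\sigma_N^g=\1_{\{i=j\}}+O(\varepsilon),\qquad
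 \int\phi_i(at)\,d\sigma_N^g=\int\phi_i\,d\rho+O(\varepsilon).
\]
Solving a linear system close to the identity, we find real numbers
$\lambda_j=O(\varepsilon)$ such that the measure
\[
 \sigma=\Bigl(1+\sum_j\lambda_j\phi_j(at)\Bigr)\sigma_N^g
\]
satisfies $\int\phi_i(at)\,d\sigma=\int\phi_i\,d\rho$ for all $i$. For
small $\varepsilon$ this measure is positive. On its support we have
$at\in V$, so the same equality holds for every function in $\mathcal F$.
Thus $\sigma$ is a probability measure on $\{P_A=0\}$, and
$\widehat\sigma=-1/(n-1)$ on $(A-A)\setminus\{0\}$.
By~\eqref{eq:uniform}, $|\widehat\sigma|\le1/(2n)+O(\varepsilon)$ outside
$A-A$ when $N$ is large. For small $\varepsilon$ this
gives~\eqref{eq:goal}.
\end{proof}

\subsection{Torsion zeros}

\begin{lemma}\label{lem:torsion}
For the random set in Theorem~\ref{thm:random}, the probability that $P_A$
vanishes at a torsion point of $\T^d$ is at most $\varepsilon_d(n)+o(1)$
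as $N\to\infty$, where $\varepsilon_d(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By Mann's theorem~\cite{Ma}, in a minimal vanishing sum of at most $n$
roots of unity, all ratios of terms have order dividing $n!$. So every
vanishing sum of $n$ roots of unity carries a forest with at least $n/2$
edges, in which adjacent terms have the same $n!$-th power.

Put $r=d^2+d+1$. We may assume that $n\ge2r$. The $a_j$ are distinct with
probability $1-o(1)$. Suppose that $\sum_j\chi(a_j)=0$ for a character
$\chi$ of $\Z^d$ of finite order. Then $\xi=\chi^{n!}$ is trivial on the
differences $a_i-a_j$ along the edges of some forest with $r$ edges. Fix
this forest. With probability $1-o(1)$, the first $d$ of these differences
are linearly independent, and then $\xi$ has order at most $d!N^d$.

A character $\xi$ of order $q$ takes at least $\min(q,N)$ values on
$\{0,\dots,N-1\}^d$. This is because the iterated product sets of
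$\{1,\xi(\e_1),\dots,\xi(\e_d)\}$ grow strictly until they fill the image
of $\xi$. Hence each level set of $\xi$ in $\{1,\dots,N\}^d$ has that many
disjoint translates in $\{1,\dots,2N\}^d$, and its density is at most
$2^d/\min(q,N)$. There are at most $q^d$ characters of order $q$. Exposing
the points along the forest, we bound the probability that some $\xi$ of
order greater than $q_0$ occurs by
\[
 o(1)+\sum_{q_0<q\le d!N^d}q^d\Bigl(\frac{2^d}{\min(q,N)}\Bigr)^r
 =O_d(1/q_0)+o(1).
\]
For a fixed $\chi$ of order $q$, the sum $\sum_j\chi(a_j)$ converges in
total variation to a sum $W_{n,q}$ of $n$ independent uniform $q$-th roots
of unity. Sum over the finitely many forests, let $N\to\infty$, and then
let $q_0\to\infty$. This shows that we may take
\[
 \varepsilon_d(n)=\sum_{q\ge2}q^d\,\Prob(W_{n,q}=0).
\]

Each term tends to $0$ as $n\to\infty$, by the central limit theorem. Let
$l=2d+4$, and let $W'_{l,q}$ be an independent copy of $W_{l,q}$. For
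$n\ge l$,
\[
 \Prob(W_{n,q}=0)^2\le\sup_z\Prob(W_{l,q}=z)^2
 \le\Prob(W_{l,q}-W'_{l,q}=0)=O_d(q^{-l}).
\]
The last estimate follows by applying the first paragraph to a sum of $2l$
roots of unity. So the terms of the series are $O_d(q^{-2})$, uniformly in
$n$, and dominated convergence gives $\varepsilon_d(n)\to0$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By compactness of $[0,1]^{\Z^d}$, the set $X_A^{(1)}$ is empty if and only
if finitely many of its defining equations have no common solution with
values in $[0,1]$. Each such finite system is a rational linear program.
Hence the set of weak tiles belongs to $\Pi_1^0$.

Given a machine, apply Proposition~\ref{prop:machine} and then
Theorem~\ref{thm:realization}. We obtain a finite set $A\subset\Z^3$ that
is a weak tile if and only if the run from $(s_{\rm in},1)$ is infinite.
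This proves $\Pi_1^0$-hardness for $d=3$. For $d>3$, the set
$A\times\{0\}$ is a weak tile in $\Z^d$ if and only if $A$ is one in
$\Z^3$: restrict a weak tiling to $\Z^3\times\{0\}$, or extend it
constantly in the other coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(1) If $\alpha$ is uniform in $(0,1]^{n\times3}$, then the rows of
$\lceil N\alpha\rceil$ are independent and uniform in $\{1,\dots,N\}^3$.
So Theorem~\ref{thm:dilates} gives the case $d=3$. For $d>3$, the
projection to the first three coordinates is injective on $A$ with
probability $1-o(1)$. Compose it with a normalized positive-definite weak
tiling for the image of $A$.

(2) By Lemma~\ref{lem:torsion}, it suffices to show that either property
gives $P_A$ a torsion zero when $|A|=n>1$. A periodic normalized weak
tiling is nonconstant, and each of its nonzero frequencies is a torsion
zero of $P_A$.

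Suppose that $\1_A*\1_T\equiv1$. The dilation lemma of Tijdeman~\cite{Ti},
which holds in $\Z^d$ (see~\cite{Bh}), states that
$\sum_{a\in A}\1_T(\,\cdot-ka)\equiv1$ for every positive integer $k$
prime to $n$. Choose $t$ in the support of the distributional Fourier
transform of the nonzero bounded function $\1_T-1/n$. Then $P_A(kt)=0$ for
all positive $k\equiv1\pmod n$. Hence $P_A$ vanishes on $t+H$, where $H$
is the closed subgroup generated by $nt$. Some multiple $lt$ with $l\ge1$
lies in the identity component of $H$, which is divisible. So $lt=lh$ for
some $h\in H$, and $t-h$ is a torsion zero.
\end{proof}

\section{Consequences}
\label{sec:consequences}

In the terminology of~\cite{LM}, a bounded measurable set
$\Omega\subset\R^d$ weakly tiles its complement if
$\1_\Omega*\mu=\1_{\R^d\setminus\Omega}$ almost everywhere for some
positive locally finite measure $\mu$.

\begin{corollary}\label{cor:euclidean}
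For each $d\ge3$, it is undecidable whether a finite union of integer
translates of the unit cube weakly tiles its complement in $\R^d$.
\end{corollary}

\begin{proof}
We show that $\Omega=A+[0,1)^d$ has this property if and only if
$X_A^{(1)}\ne\varnothing$. Given $x\in X_A^{(1)}$, take
$\mu=\sum_{n\ne0}x(n)\delta_n$. Given $\mu$, put $\nu=\mu+\delta_0$, and
choose $t\in(0,1)^d$ such that $\1_\Omega*\nu=1$ on $t+\Z^d$. Then
$x(n)=\nu(n+t-[0,1)^d)$ is a weak tiling by $A$ with $x(0)\ge1$, so
$x\in X_A^{(1)}$.
\end{proof}

Every weak tiling of $\Z$ is a trigonometric
polynomial~\cite[Theorem~1.3]{LS}. In dimension three there need not be
even one almost periodic normalized weak tiling.

\begin{corollary}\label{cor:ap}
There is a finite set $A\subset\Z^3$ such that $X_A^{(1)}$ is nonempty and
contains no almost periodic function.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gadgets} and Theorem~\ref{thm:realization} to the
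conditions
\[
 Y+Y'=0,\qquad Y(k)=Y'(3k),\qquad Y(k)=1\quad(3\nmid k).
\]
Their only solution has $Y(k)=(-1)^{v_3(k)}$, where $v_3$ is the $3$-adic
valuation. So $X_A^{(1)}\ne\varnothing$. If it contained an almost
periodic function, then $Y$ would be almost periodic on the odd integers.
Being finite-valued, $Y$ would then have an even period $L>0$. But
$Y(3^j+L)=(-1)^{v_3(L)}$ for all $j>v_3(L)$, whereas $Y(3^j)=(-1)^j$.
\end{proof}

\end{document}
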